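\documentclass[12pt,letterpaper,reqno,oneside]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{construction}{Construction}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dcut}{d_{\square}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\defn}[1]{\textbf{#1}}
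\DeclareMathOperator{\En}{En}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Pass}{Pass}
\DeclareMathOperator{\Stp}{Stop}

\begin{document}

\title[Computability of exchangeable arrays]{On the computability of exchangeable arrays\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ackerman, Avigad, Freer, Roy, and Rute showed that $0'$ is sufficient, and sometimes necessary, for obtaining a graphon in $L^1$ from the computable distribution of its random graph. We find the exact cost of this task for every exchangeable array, of any dimension and whether or not it is ergodic: an $L^1$ representation is computably equivalent to the distribution together with one lower semicomputable real number. In particular, $0'$ suffices in all dimensions. We then consider representations that can be evaluated without error on almost every input. In dimension two, $0'$ computes such a representation whenever one exists. In dimension three, existence is $\Sigma^1_1$-complete, and there is a computable exchangeable hypergraph that has such a representation but no hyperarithmetic one.
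\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random array is exchangeable if relabelling its index set leaves its distribution unchanged. The theorems of de Finetti, Aldous, Hoover, and Kallenberg say that every such array can be generated locally. One attaches an independent random seed to each finite set of indices, and obtains each entry by applying a fixed measurable function to the seeds attached to subsets of its own indices. This function is called a representation. If a probabilistic program produces an exchangeable array, then a computable representation lets one replace the program by one whose entries can be evaluated separately and in any order.

For sequences, Freer and Roy \cite{FR} showed that a representation can always be computed from the distribution. For graphs, Ackerman, Avigad, Freer, Roy, and Rute \cite{AAFRR} showed that it cannot; see also \cite{LICS}. They proved that every computable extreme invariant measure on graphs has a graphon that is $0'$-computable in $L^1$, that $0'$ is needed for some such measure, and that no oracle is needed if the graphon is random-free. They also found an $L^1$-computable graphon whose random graph has no almost everywhere (a.e.)\ continuous graphon at all.

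These results leave open what an individual measure requires, and what happens in higher dimensions, where there are several layers of hidden variables and each might cost a further jump. They also concern approximation. An $L^1$ representation makes the probability of an incorrect entry small, whereas a sampler should make it zero. For that one needs an a.e.\ continuous representation, and one may ask how hard it is to find one when it exists. We answer these questions here. The cost of approximate representations stops growing at dimension two. The cost of exact ones leaves the hyperarithmetic hierarchy at dimension three.

\subsection{Summary of main results}

Sections~\ref{sec:arrays} and~\ref{sec:names} introduce representations and two kinds of names for them, $L^1$-names and exact names.

In Section~\ref{sec:upper} we attach a real number $\En(\mu)$ to every invariant measure $\mu$ on arrays. We show that an $L^1$-name for a representation of $\mu$ is computably interchangeable with a pair of names for $\mu$ and $\En(\mu)$ (Theorem~\ref{thm:L1}). We assume neither extremality nor a bound on the dimension. It follows that one jump always suffices, and that for computable $\mu$ the sufficient oracles form the cone above a c.e.\ degree. In Section~\ref{sec:lower} we show that for graphons this is the degree of the entropy, and that every c.e.\ degree occurs. These results strengthen \cite[Theorems~4.4, 4.6, and~5.1]{AAFRR}.

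In Section~\ref{sec:two} we show that in dimension two the jump also computes an exact name, whenever there is one (Theorem~\ref{thm:two}). In Section~\ref{sec:three} we show that for $3$-uniform hypergraphs no hyperarithmetic oracle suffices (Theorem~\ref{thm:three}). For computable measures the picture is as follows, where $\cO$ is Kleene's complete $\Pi^1_1$ set. The first column comes from \cite{FR}, and the top entry of the second is from \cite{AAFRR} in the case of extreme measures on graphs.

\begin{center}
\small
\begin{tabular}{l|ccc}
dimension & $1$ & $2$ & $3$ or more\\ \hline
oracle for an $L^1$-name & none & $0'$ & $0'$\\
oracle for an exact name, if one exists & none & $0'$ & $\cO$; not hyperarithmetic\\
existence of an exact name & always & $\Pi^0_3$-complete & $\Sigma^1_1$-complete
\end{tabular}
\end{center}

Several ingredients come from earlier work. Adjoining infinitely many parameter vertices is a standard step in proofs of the representation theorem \cite{Kal,Aus}, and Lemma~\ref{lem:key} uses the Cauchy--Schwarz argument behind the box norms of Gowers \cite{Gow}. One jump is known to suffice for Radon--Nikodym derivatives \cite{HRW} and for suitable disintegrations \cite{AFR}. The idea that the norm of a limit controls its computability appears in effective ergodic theory \cite{AGT}, and entropy is used to compare weak$^*$ and cut-norm limits in \cite{DH}. Our examples build on the block-diagonal graphon and the questionnaire graphon of \cite[\S\S5--6]{AAFRR}. A different contrast between graphs and $3$-uniform hypergraphs, concerning local repair, was found by Austin and Tao \cite{AT}.

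\subsection{Notation}

Let $[n]=\{0,\dots,n-1\}$ and $\Omega=\{0,1\}^\N$. We give $\Omega$ bitwise addition and the lexicographic order, and write $\lambda$ for the fair-coin measure on $\Omega$ and on its countable powers. We identify these powers with $\Omega$ by interleaving when convenient, and $(\Omega,\lambda)$ with $[0,1]$ by binary expansion. For a string $w$, the set of its extensions in $\Omega$ is $\langle w\rangle$. The first $n$ terms of a sequence $x$ form the string $x\res n$. A \emph{tuple} is a finite, possibly empty, sequence of distinct elements.

\section{Arrays and their representations}\label{sec:arrays}

We first recall the representation theorem, and then prove the conditional independence property on which our upper bounds rest.

\subsection{Invariant measures on arrays}

\begin{definition}
An \defn{array} on a countable set $V$ assigns an entry $X_\bi\in\Omega$ to each tuple $\bi$ from $V$. The arrays on $V$ form a Cantor space $\cA(V)$. An array has \defn{dimension at most $d$} if its entries at tuples of length greater than $d$ vanish. A probability measure on $\cA(\N)$ is \defn{invariant} if it is preserved by all permutations of $\N$, and \defn{extreme} if it is an extreme point of the set of invariant measures.
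\end{definition}

Structures in any countable relational language can be coded as arrays. In particular, we code a $d$-uniform hypergraph by putting its edge indicators in the first bits of the entries at $d$-tuples, and we then ignore the other bits.

Let $\xi_J$, for finite $J\subseteq V$, be independent with law $\lambda$. We abbreviate $\xi_{\{i\}}$ and $\xi_{\{i,j\}}$ to $\xi_i$ and $\xi_{ij}$. For $\bi=(i_0,\dots,i_{k-1})$, put $\hat\xi_\bi=(\xi_{\{i_s:s\in S\}})_{S\subseteq[k]}$.

\begin{definition}
A \defn{representation} of $\mu$ is a sequence $f$ of Borel maps $f_k\colon\Omega^{2^k}\to\Omega$ such that the array $X_\bi=f_{|\bi|}(\hat\xi_\bi)$ on $\N$ has law $\mu$. It is \defn{dissociated} if it does not use $\xi_\emptyset$. It is \defn{a.e.\ continuous} if each $f_k$ has a continuous restriction to some conull set.
\end{definition}

\begin{theorem}[{\cite[Theorem~7.22 and Lemma~7.35]{Kal}}]
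Every invariant measure has a representation. It has a dissociated representation if and only if it is extreme.
\end{theorem}

A \defn{graphon} $W$, that is, a symmetric measurable map $[0,1]^2\to[0,1]$, gives a dissociated representation of a measure $\mu_W$ on graphs: join $i$ and $j$ when $\xi_{ij}<W(\xi_i,\xi_j)$. Conversely, integrating $\xi_{ij}$ out of a dissociated representation of a measure on graphs gives a graphon for that measure. We have $\mu_U=\mu_W$ exactly when $U(\varphi(x),\varphi(y))=W(\psi(x),\psi(y))$ a.e.\ for some measure-preserving $\varphi$ and $\psi$ \cite[Theorem~13.10]{Lov}. A graphon is \defn{random-free} if it takes values in $\{0,1\}$ a.e.

\subsection{Arrays with parameters}\label{sec:param}

Let $P$ be a second, disjoint copy of $\N$, and use a representation of $\mu$ to generate an array $X$ on $\N\cup P$. For a $k$-tuple $\bi$ from $\N$, let $Y_\bi\in\cA([k]\cup P)$ be the pullback of $X$ along the map that sends $s\in[k]$ to $i_s$ and fixes $P$. Let $\partial Y_\bi$ consist of the entries of $Y_\bi$ at tuples that omit at least one element of $[k]$. Thus $\partial Y_\bi$ is assembled from the $Y_{\mathbf j}$ for the subtuples $\mathbf j$ of length $k-1$, and is empty if $k=0$.

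Let $\kappa_k(\partial Y_\bi)$ be the conditional law of $Y_\bi$ given $\partial Y_\bi$. The kernel $\kappa_k$ depends only on $\mu$. By invariance, it almost surely commutes with relabellings of $[k]$. Finally, put
\[
\cF_k=\sigma\bigl(\xi_J : |J\cap\N|<k\bigr).
\]
This $\sigma$-algebra depends on the representation, but the next lemma shows that conditioning $Y_\bi$ on it does not.

\begin{lemma}\label{lem:key}
Given $\cF_k$, the variables $Y_\bi$, for increasing $k$-tuples $\bi$ from $\N$, are independent with laws $\kappa_k(\partial Y_\bi)$.
\end{lemma}

\begin{proof}
Let $S$ be the underlying set of $\bi$. The variable $Y_\bi$ depends only on the $\xi_J$ with $J\subseteq S\cup P$, and those not among the generators of $\cF_k$ have $J\cap\N=S$. This gives the independence.

To identify the laws we may assume that $k\ge1$ and $\bi=(0,\dots,k-1)$. Fix a clopen set $C$, and put $g=\one_C(Y_\bi)$ and $\Delta=g-\E[g\mid\partial Y_\bi]$. Since $\partial Y_\bi$ is $\cF_k$-measurable, we must show that $\E[\Delta\mid\cF_k]=0$. By a monotone class argument it suffices to prove that
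\begin{equation}\label{eq:orth}
\E\Bigl[\Delta\prod_{s<k}b_s\Bigr]=0
\end{equation}
whenever each $b_s$ is a $[-1,1]$-valued function of the $\xi_J$ with $J\subseteq([k]\setminus\{s\})\cup P$.

Write $s'=k+s$ and $P'=P\cup\{s':s<k\}$. Let $\cG$ be generated by the entries of $X$ at tuples from $[k]\cup P'$ that omit an element of $[k]$. There is a bijection $P\to P'$ fixing the finitely many parameters on which $g$ depends. By invariance, $\E[g\mid\cG]$ and $\E[g\mid\partial Y_\bi]$ therefore have the same $L^2$ norm. The two $\sigma$-algebras are nested, so these projections are equal. Hence $\E[\Delta\mid\cG]=0$.

For $\omega\subseteq[k]$, let a superscript $\omega$ denote the substitution of $s'$ for $s$ in the indices of all seeds, for every $s\in\omega$. For $0\le j\le k$ define
\[
I_j=\E\prod_{\omega\subseteq[j]}\Bigl(\Delta\prod_{j\le s<k}b_s\Bigr)^{\omega}.
\]
Then $I_0$ is the left side of \eqref{eq:orth}. Also $I_k=0$, because $\Delta^\omega$ is $\cG$-measurable for every nonempty $\omega$. For $j<k$ we have $I_j=\E[B\Gamma]$, where
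\[
B=\prod_{\omega\subseteq[j]}b_j^\omega,\qquad
\Gamma=\prod_{\omega\subseteq[j]}\Bigl(\Delta\prod_{j<s<k}b_s\Bigr)^\omega .
\]
Let $\cH=\sigma(\xi_J: j,j'\notin J)$. Then $B$ is $\cH$-measurable and $|B|\le1$, while $\Gamma$ and $\Gamma^{\{j\}}$ are conditionally i.i.d.\ given $\cH$. Thus
\[
I_j^2\le\E\bigl[\E[\Gamma\mid\cH]^2\bigr]=\E\bigl[\Gamma\,\Gamma^{\{j\}}\bigr]=I_{j+1},
\]
and so $I_0=0$.
\end{proof}

\section{Notions of computability for representations}\label{sec:names}

\subsection{Names}

A \defn{name} for a real number is a sequence of rationals whose $n$th term is within $2^{-n}$ of it. A name for a measure on a Cantor space gives a name for the measure of each clopen set. As in \cite{AAFRR}, a $d_1$-name or $\dcut$-name for a graphon is a sequence of rational step functions converging to it at rate $2^{-n}$, respectively in the $L^1$ norm or in the cut norm $\|F\|_\square=\sup_{A,B}|\int_{A\times B}F|$.

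\begin{definition}
Let $f$ be a representation, and let $f_{k,m}$ be bit $m$ of $f_k$.
\begin{itemize}
\item An \defn{$L^1$-name} for $f$ gives, for all $k,m,n$, a clopen set whose indicator is within $2^{-n}$ of $f_{k,m}$ in $L^1$.
\item An \defn{exact name} for $f$ gives disjoint clopen sets $D^0_{k,m,n}$ and $D^1_{k,m,n}$, increasing in $n$ and of total measure at least $1-2^{-n}$, such that $f_{k,m}=b$ a.e.\ on $D^b_{k,m,n}$.
\end{itemize}
\end{definition}

An oracle computes an exact name for $f$ if and only if some algorithm using that oracle evaluates every $f_{k,m}$ correctly on almost every input. Indeed, given such an algorithm, one lists the cylinders on which it halts until their measure is large enough. An exact name yields an $L^1$-name. An $L^1$-name yields a name for the represented measure, since a clopen event involves only finitely many bits of the array.

\begin{lemma}\label{lem:exact}
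A representation has an exact name if and only if it is a.e.\ continuous. The exact names of representations of $\mu$ form a $\Pi^0_1$ subset of $\N^\N$, uniformly relative to a name for $\mu$.
\end{lemma}

\begin{proof}
Suppose that $f_{k,m}$ is continuous on a conull set $G$. Its two level sets in $G$ are the traces of open sets. These open sets are disjoint because $G$ is dense, and we may exhaust them by clopen sets. The converse is immediate.

The requirements of disjointness, monotonicity, and size are $\Pi^0_1$. Any family satisfying them defines a representation of some measure, for which it computes a name. Equality of that measure with $\mu$ is also a $\Pi^0_1$ condition.
\end{proof}

\subsection{Basic computable relationships}

For a probability measure $\nu$ on $\Omega$ and $t\in[0,1)$, let $Q(\nu,t)$ be the point of $\Omega$ whose first $n$ bits form the string $w$ with
\begin{equation}\label{eq:quantile}
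\nu\{z:z\res n<w\}\le t<\nu\{z:z\res n\le w\}.
\end{equation}
If $t$ is uniform then $Q(\nu,t)$ has law $\nu$. For each $\nu$ and all but countably many $t$, this point can be computed from names for $\nu$ and $t$. We use $Q$ on other Cantor spaces by fixing a computable ordering of their bits.

We will use the computable de Finetti theorem in the following form. The first assertion is \cite[Theorem~2.3]{FR}. The second follows by applying $Q$, because every computable probability space is isomorphic, by a.e.\ computable maps, to $\Omega$ with a computable measure \cite[\S5]{HR}. Both results relativize.

\begin{theorem}[\cite{FR,HR}]\label{thm:dF}
Suppose an oracle $Z$ computes the law of an exchangeable $\Omega$-valued sequence. Then $Z$ computes the law of the random measure $\theta$ given which the sequence is i.i.d.\ with law $\theta$. Moreover, a random measure with this law is obtained by applying an a.e.\ defined $Z$-computable function to a uniform element of $\Omega$.
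\end{theorem}

To compare representations with graphons, we need to remove the seed $\xi_\emptyset$.

\begin{lemma}\label{lem:diss}
Let $\mu$ be extreme. From an $L^1$-name, or an exact name, for a representation of $\mu$, one can compute a name of the same kind for a dissociated representation of $\mu$.
\end{lemma}

\begin{proof}
Let $f^a$ be obtained from $f$ by setting $\xi_\emptyset=a$. The measures represented by the $f^a$ average to $\mu$, so by extremality almost every $f^a$ represents $\mu$.

Consider first an $L^1$-name. The dissociated representations of all measures, taken modulo null sets, form a computable complete metric space under $\sum_{k,m}2^{-k-m}\|f_{k,m}-g_{k,m}\|_1$. Those of $\mu$ form a closed subset. The name provides locally constant approximations to $a\mapsto f^a$ with known mean error. By Markov's inequality we can therefore enumerate the basic open balls that contain $f^a$ with positive probability. Choose a sequence of these with radii tending to $0$, each formally included in the preceding one. The limit of their centers lies in the support of the law of $f^a$, and hence represents $\mu$.

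For an exact name, let $G$ be the set of $a$ at which every set $\bigcup_n(D^0_{k,m,n}\cup D^1_{k,m,n})$ has a conull section. Relative to the name, $G$ is an effective intersection of conull, hence dense, open sets. We can thus compute a point of $G$ by finite extensions. At any $a\in G$ the sections yield an exact name, whose measure depends continuously on $a\in G$. That measure is $\mu$ on a dense subset of $G$, and so on all of $G$.
\end{proof}

Consequently, for an extreme measure on graphs, computing an $L^1$-name for some representation is the same task as computing a $d_1$-name for some graphon. Computing an exact name is the same task as computing the values of some graphon on a conull set.

\section{Measures vs.\ $L^1$-names: Upper bound}\label{sec:upper}

We now isolate the information that an $L^1$-name adds to a name for the measure. Fix a computable list $(k_r,C_r)_{r\in\N}$ of all pairs in which $C_r$ is a clopen subset of $\cA([k_r]\cup P)$. In the notation of \S\ref{sec:param}, with $\bi=(0,\dots,k_r-1)$, put
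\[
p_r=\Pr[Y_\bi\in C_r\mid\partial Y_\bi].
\]

\begin{definition}
The \defn{energy} of an invariant measure $\mu$ is
\[
\En(\mu)=\sum_{r\in\N}2^{-r-1}\,\E[p_r^2].
\]
\end{definition}

\begin{lemma}\label{lem:energy}
From a name for $\mu$ one can enumerate the rationals less than $\En(\mu)$. From names for both $\mu$ and $\En(\mu)$ one can compute, for each $r$ and rational $\varepsilon>0$, a locally constant rational-valued function $q$ with $\E|p_r-q(\partial Y_\bi)|<\varepsilon$.
\end{lemma}

\begin{proof}
For any such function $q$, evaluated at $\partial Y_\bi$, we have
\begin{equation}\label{eq:energy}
\E[p_r^2]-\E\bigl[2q\one_{C_r}(Y_\bi)-q^2\bigr]=\E[(p_r-q)^2].
\end{equation}
The second expectation is computable from $\mu$, and the functions $q$ are dense in $L^2$. Thus the numbers $\E[p_r^2]$, and hence $\En(\mu)$, can be uniformly approximated from below. Given $\En(\mu)$, we can also approximate each summand from above, by subtracting lower approximations to all the others. We can then compute the left side of \eqref{eq:energy}, and search for a $q$ that makes it less than $\varepsilon^2$.
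\end{proof}

Each $p_r$ is defined directly from $\mu$, without reference to a representation of the lower levels. This is why the cost does not accumulate with the dimension.

\begin{theorem}\label{thm:L1}
Uniformly over all invariant measures $\mu$, each of the following can be computed from the other:
\begin{enumerate}
\item[(a)] an $L^1$-name for some representation of $\mu$;
\item[(b)] a name for $\mu$ together with a name for $\En(\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose we are given (a). We have already noted that it computes a name for $\mu$. Use the given representation to generate $X$ on $\N\cup P$. By Lemma~\ref{lem:key},
\[
p_r=\Pr[Y_\bi\in C_r\mid\cF_{k_r}].
\]
The name approximates the event $\{Y_\bi\in C_r\}$ by clopen events in the seeds. Conditioning on $\cF_{k_r}$ integrates out a specified set of seeds. This operation is an $L^1$ contraction, and can be carried out exactly on clopen events. Hence we can compute each $\E[p_r^2]$, and so $\En(\mu)$.

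Now suppose we are given (b). By recursion on $k$ we define maps $g_k$ with values in $\cA([k]\cup P)$ such that the variables $\widetilde Y_\bi=g_{|\bi|}(\hat\xi_\bi)$, for tuples from $\N$ of length at most $k$, have the same joint law as the corresponding $Y_\bi$. Only seeds indexed by subsets of $\N$ are used.

Let $\bi$ be a $k$-tuple with underlying set $S$. The variables already defined for its proper subtuples are almost surely consistent, and so determine a value $\partial\widetilde Y_\bi$. Almost surely there is exactly one ordering $\bi$ of $S$ with $\xi_{i_0}<\dots<\xi_{i_{k-1}}$. For this ordering put
\[
\widetilde Y_\bi=Q\bigl(\kappa_k(\partial\widetilde Y_\bi),\xi_S\bigr),
\]
and obtain the values at the other orderings by relabelling. This rule does not refer to the names of the vertices, and so defines a map $g_k$.

Condition on all $\xi_J$ with $|J|<k$. This fixes the lower levels, and it fixes the chosen ordering of each $S$ (there is no choice if $k\le1$). Since $\kappa_k$ almost surely commutes with relabelling, the $\widetilde Y_\bi$ for increasing $k$-tuples $\bi$ are conditionally independent with laws $\kappa_k(\partial\widetilde Y_\bi)$. By Lemma~\ref{lem:key} and the inductive hypothesis, the joint law through level $k$ is correct. Letting $f_k$ be the entry of $g_k$ at $(0,\dots,k-1)$, we obtain a representation of $\mu$.

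It remains to approximate the bits of $g_k$ by clopen sets, which we also do recursively. The ordering of the $\xi_i$ is decided by finitely many bits, outside a set whose measure we can make as small as we like. For each ordering, \eqref{eq:quantile} determines any given finite set of bits of $Q(\kappa_k(\partial\widetilde Y_\bi),\xi_S)$ by comparing $\xi_S$ with finitely many thresholds $\kappa_k(\partial\widetilde Y_\bi)(C_r)$. As $\partial\widetilde Y_\bi$ has the law of $\partial Y_\bi$, Lemma~\ref{lem:energy} approximates each threshold in $L^1$ by a function of finitely many bits of $\partial\widetilde Y_\bi$. By recursion, we can in turn approximate this function by a locally constant rational-valued function of the $\xi_J$ with $J\subsetneq S$. The seed $\xi_S$ is uniform and independent of both the true and the approximate threshold. So the probability that a comparison changes is at most the $L^1$ error. Finally, a comparison of $\xi_S$ with a rational can be effectively approximated by clopen sets.
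\end{proof}

\begin{corollary}\label{cor:jump}
The jump of any name for an invariant measure $\mu$ uniformly computes an $L^1$-name for a representation of $\mu$. If $\mu$ is computable, then there is a c.e.\ set $D$ such that the oracles computing such an $L^1$-name are exactly those computing $D$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:energy}, the jump computes $\En(\mu)$. For computable $\mu$, let $D$ be the set of rationals less than $\En(\mu)$.
\end{proof}

\section{Measures vs.\ $L^1$-names: Lower bound}\label{sec:lower}

We next show that Corollary~\ref{cor:jump} is optimal, already for graphons. Here the energy can be replaced by a familiar quantity. Let $\eta(p)=-p\log_2p-(1-p)\log_2(1-p)$, and define the \defn{entropy} of a graphon by $\Ent(U)=\int\eta(U)$. It depends only on $\mu_U$. In fact it is the limit of the Shannon entropy of the graph induced on $[n]$, divided by $\binom n2$ \cite[Theorem~D.5]{Jan}.

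\begin{proposition}\label{prop:ent}
A $d_1$-name for a graphon $U$ is computably interchangeable with a $\dcut$-name for $U$ together with a name for $\Ent(U)$. Consequently, if $\mu_U$ is computable, then an oracle computes an $L^1$-name for a representation of $\mu_U$ if and only if it computes $\Ent(U)$.
\end{proposition}

\begin{proof}
A $d_1$-name is a $\dcut$-name, and it computes $\Ent(U)$ because $\eta$ is a computable function on $[0,1]$. Conversely, a $\dcut$-name computes the step function $U_n$ obtained by averaging $U$ over dyadic squares of side $2^{-n}$. Since $\eta''\le-4$, Taylor's inequality on each square gives
\[
2\|U-U_n\|_2^2\le\Ent(U_n)-\Ent(U).
\]
The right side tends to $0$, because $U_n\to U$ in $L^1$. Given $\Ent(U)$, we can search for an $n$ that makes it as small as required.

By \cite[Theorem~3.5]{AAFRR}, a computable extreme measure on graphs has a graphon with a computable $\dcut$-name. Together with Lemma~\ref{lem:diss}, this gives the last assertion.
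\end{proof}

The random-free graphons are those of entropy zero, so \cite[Theorem~4.6]{AAFRR} is a special case. For the examples, partition $[0,1)$ into consecutive intervals $L_e$ of length $2^{-e-1}$, and call $L_e\times L_e$ the \emph{$e$th block}.

\begin{theorem}\label{thm:ce}
For every c.e.\ set $D$ there is an a.e.\ continuous graphon $U$, with $\mu_U$ computable, such that the oracles computing an $L^1$-name for a representation of $\mu_U$ are exactly those computing $D$.
\end{theorem}

\begin{proof}
Random-free step functions are dense in the cut norm, so we can compute such functions $G_s$ with $\|G_s-\frac12\|_\square<2^{-s}$. Let $U$ vanish off the blocks. On the $e$th block, let it be a scaled copy of $G_s$ if $e$ enters $D$ at stage $s$, and the constant $\frac12$ if $e\notin D$. Then $U$ is a.e.\ continuous. Enumerating $D$ for $s$ stages determines $U$ to within $2^{-s}$ in the cut norm, so $U$ has a computable $\dcut$-name, and $\mu_U$ is computable by \cite[Theorem~3.5]{AAFRR}. Finally, $\Ent(U)=\sum_{e\notin D}4^{-e-1}$ has the same degree as $D$. Apply Proposition~\ref{prop:ent}.
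\end{proof}

\section{Almost-everywhere continuity: Dimension two}\label{sec:two}

By \cite[Theorem~6.3]{AAFRR}, an exact name need not exist. In this section we show that in dimension two, when one does exist, the jump can find one. We then show that the jump is needed even for random-free graphons.

\subsection{Upper bound}

Let $\mu$ be an invariant measure on arrays of dimension at most two. Write $\bar X_{ij}=(X_{(i,j)},X_{(j,i)})$, regarded as a point of $\Omega$. A \defn{labelling} of $\mu$ is an invariant law of a pair $(X,(c_i)_{i\in\N})$, where $X$ has law $\mu$ and $c_i\in\Omega$. Storing $c_i$ alongside $X_{(i)}$ makes it an invariant measure on arrays. In any representation of a labelling, let $K$ be the conditional law of $\bar X_{01}$ given $\xi_\emptyset,\xi_0,\xi_1$.

\begin{definition}
A \defn{certificate of order $n$} is a family $q$ of locally constant functions $q_w\colon\Omega^2\to\mathbb Q\cap[0,1]$, indexed by $w\in\{0,1\}^n$. A labelling \defn{satisfies} $q$ if
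\begin{equation}\label{eq:cert}
K\langle w\rangle\ge q_w(c_0,c_1)\ \text{ a.s.\ for all $w$},
\qquad
\E\sum_wq_w(c_0,c_1)\ge1-2^{-n}.
\end{equation}
The certificate is \defn{feasible} if some labelling of $\mu$ satisfies it.
\end{definition}

\begin{lemma}\label{lem:closed}
Satisfaction of $q$ does not depend on the representation, and is a $\Pi^0_1$ condition on the labelling. Feasibility of $q$ is $\Pi^0_1$ relative to a name for $\mu$. Both statements are uniform in $q$.
\end{lemma}

\begin{proof}
Form $Y=Y_{(0,1)}$ from the labelled array. By Lemma~\ref{lem:key},
\[
K\langle w\rangle=\Pr[\bar X_{01}\in\langle w\rangle\mid\cF_2]=\Pr[\bar X_{01}\in\langle w\rangle\mid\partial Y].
\]
The labels $c_0$ and $c_1$ are part of $\partial Y$. So the first condition in \eqref{eq:cert} says that
\[
\E\bigl[\bigl(\one_{\langle w\rangle}(\bar X_{01})-q_w(c_0,c_1)\bigr)\one_C(\partial Y)\bigr]\ge0
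\]
for all $w$ and all clopen $C$. These conditions, and the second one in \eqref{eq:cert}, are non-strict rational linear inequalities among the probabilities of clopen events.

When a measure is identified with its values on clopen sets, the labellings of $\mu$ form a subset of $[0,1]^\N$ that is $\Pi^0_1$ relative to a name for $\mu$. By effective compactness, it is a $\Pi^0_1$ condition that a $\Pi^0_1$ subset of $[0,1]^\N$ be nonempty.
\end{proof}

Labellings of the vertices can always be combined. We use this to build a limit by a sequence of $\Pi^0_1$ questions, in the manner of the low basis theorem \cite{JS}.

\begin{theorem}\label{thm:two}
For an invariant measure $\mu$ on arrays of dimension at most two, the following are equivalent.
\begin{enumerate}
\item[(a)] $\mu$ has an a.e.\ continuous representation.
\item[(b)] There is a feasible certificate of every order.
\item[(c)] The jump of any name for $\mu$ computes an exact name for a representation of $\mu$.
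\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:exact} shows that (c) implies (a).

Assume (a), and fix $n$. An exact name provides disjoint clopen sets $D_w$ of values of $(\xi_\emptyset,\xi_0,\xi_1,\xi_{01})$, for $w\in\{0,1\}^n$, which have total measure at least $1-2^{-n}$ and satisfy $\bar X_{01}\in\langle w\rangle$ a.e.\ on $D_w$. Put $c_i=(\xi_\emptyset,\xi_i)$. Let $q_w(c_0,c_1)$ be the measure of the section of $D_w$ over $(\xi_\emptyset,\xi_0,\xi_1)$, where $\xi_\emptyset$ is read from $c_0$. Then \eqref{eq:cert} holds, which proves (b).

Now assume (b), and let $Z$ be a name for $\mu$. By Lemma~\ref{lem:closed}, $Z'$ can find a feasible certificate $q^n$ of each order $n$. Consider the invariant laws of $(X,c^0,c^1,\dots)$, where $X$ has law $\mu$ and each $c^n$ assigns a label to every vertex. For $m\le\infty$, let $\cK_m$ be the compact set of those laws under which $(X,c^n)$ satisfies $q^n$ for all $n<m$.

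For finite $m$, every member of $\cK_m$ agrees on $(X,c^0,\dots,c^{m-1})$ with a member of $\cK_\infty$. To see this, choose for each $n\ge m$ a labelling that satisfies $q^n$, and resample $c^n$ from its conditional law given $X$ in that labelling. Do so conditionally independently of all other labels. Each of these conditional laws is almost surely equivariant under any given permutation, so the result is invariant. In particular, $\cK_\infty$ is nonempty.

Consider finitely many constraints $\nu(C)\in I$, where $C$ is clopen and $I$ is a closed rational interval. They mention only $X,c^0,\dots,c^{m-1}$ for some $m$. Hence they can be met in $\cK_\infty$ if and only if they can be met in $\cK_m$. Given the finitely many certificates involved, this is a $\Pi^0_1(Z)$ question, which $Z'$ can answer. Run through all pairs $(C,j)$, each time adding a constraint on $\nu(C)$ of length $2^{-j}$ that keeps the system solvable in $\cK_\infty$. By compactness, this computes from $Z'$ a name for some $\nu\in\cK_\infty$.

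Take any representation of $\nu$, and put
\[
\gamma_i=(X_\emptyset,X_{(i)},c^0_i,c^1_i,\dots),\qquad
\delta_n=1-\sum_{w\in\{0,1\}^n}q^n_w(c^n_0,c^n_1).
\]
By Lemma~\ref{lem:closed}, every $q^n$ is satisfied in this one representation. Hence $\E\delta_n\le2^{-n}$ and
\[
\sum_{w\in\{0,1\}^n}\bigl|K\langle w\rangle-q^n_w(c^n_0,c^n_1)\bigr|=\delta_n\quad\text{a.s.}
\]
In particular $\delta_n\to0$ almost surely. Thus $K=\kappa(\gamma_0,\gamma_1)$ almost surely, for a partial $Z'$-computable map $\kappa$: to approximate $K\langle v\rangle$, wait for an $n\ge|v|$ with $|\delta_n|$ small, and sum $q^n_w$ over the extensions $w$ of $v$. Given $\xi_\emptyset$ and all the $\xi_i$, the variables $\bar X_{ij}$ for $i<j$ are independent with laws $\kappa(\gamma_i,\gamma_j)$. The same is therefore true given the sequence $(\gamma_i)$. Also, $\kappa(\gamma_j,\gamma_i)$ is almost surely the image of $\kappa(\gamma_i,\gamma_j)$ under exchange of the two coordinates.

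We can now describe the new representation. The sequence $(\gamma_i)$ is exchangeable and its law is $Z'$-computable. Use Theorem~\ref{thm:dF} to generate its directing measure $\theta$ from $\xi_\emptyset$. The first marginal of $\theta$ is a point mass, from which we compute $X_\emptyset$. Generate $\gamma_i=Q(\theta,\xi_i)$, which includes $X_{(i)}$. When $\xi_i<\xi_j$, generate $\bar X_{ij}=Q(\kappa(\gamma_i,\gamma_j),\xi_{ij})$. By the preceding paragraph the resulting array has law $\mu$, and the computation of each bit halts almost surely. This proves (c).
\end{proof}

By Lemma~\ref{lem:diss}, we obtain the following statement about graphons.

\begin{corollary}
If $U$ is an a.e.\ continuous graphon and $\mu_U$ is computable, then there is a graphon $W$ with $\mu_W=\mu_U$ that is $0'$-computable on a conull set.
\end{corollary}

\subsection{Lower bound}

Theorem~\ref{thm:ce} already shows that $0'$ can be necessary. For exact names it remains so even when an $L^1$-name is available. By an \emph{index} of a computable measure we mean a program that computes a name for it.

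\begin{proposition}\label{prop:pi3}
There is an a.e.\ continuous random-free graphon $U$ with a computable $d_1$-name such that every exact name for a representation of $\mu_U$ computes $0'$. Moreover, the indices of invariant measures in dimension at most two that have an a.e.\ continuous representation form a $\Pi^0_3$-complete set.
\end{proposition}

\begin{proof}
Use disjoint groups of bits of $x\in\Omega$ to answer, for each $s\ge2$, a batch of $2^s$ questions with $4^s$ possible answers each. Let $R_s$ be the set of pairs that agree on some question in batch $s$. Then $\lambda(R_s)\le2^{-s}$.

Suppose that $\alpha,\beta\colon\Omega\to[0,1]$ have means $\bar\alpha,\bar\beta$, and that $\alpha(x)\beta(x')=0$ a.e.\ on $R_s$. For a question $j$ in batch $s$, let $\alpha_j$ and $\beta_j$ be the conditional expectations of $\alpha-\bar\alpha$ and $\beta-\bar\beta$ given its answer. Conditioning on agreement at $j$ gives $\bar\alpha\bar\beta+\int\alpha_j\beta_j=0$. The $\alpha_j$ are pairwise orthogonal, as are the $\beta_j$. Summing over $j$ and using the Cauchy--Schwarz and Bessel inequalities, we get
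\begin{equation}\label{eq:rect}
\bar\alpha\bar\beta\le2^{-s}.
\end{equation}

Given uniformly computable sets $N_e\subseteq\{2,3,\dots\}$, let $U$ vanish off the blocks and be a scaled copy of the indicator of $\bigcup_{s\in N_e}R_s$ on the $e$th block. This graphon is random-free, has a computable $d_1$-name, and vanishes on at least half of each block. If every $N_e$ is finite, then it is a.e.\ continuous.

Conversely, we claim that any exact name for a representation of $\mu_U$ computes an upper bound for each $N_e$. By Lemma~\ref{lem:diss} we may assume that the representation is dissociated. Let $W$ be its graphon, and choose measure-preserving maps with $U\circ(\varphi\times\varphi)=W\circ(\psi\times\psi)$ a.e. Since $W$ is random-free, the name supplies a finite list of rectangles on which $W=0$ a.e., covering $\{W=0\}$ up to measure $4^{-e-2}$. Let $M$ be their number. Their preimages under $\psi\times\psi$ cover at least a quarter of $\varphi^{-1}(L_e)^2$, so one of them covers a fraction at least $1/(4M)$. Restrict $\lambda$ to the parts of its two sides in $\varphi^{-1}(L_e)$, push forward by $\varphi$, and rescale $L_e$. The resulting densities $\alpha,\beta$ take values in $[0,1]$, have $\bar\alpha\bar\beta\ge1/(4M)$, and satisfy the hypothesis of \eqref{eq:rect} for every $s\in N_e$. Hence $2^s\le4M$ for all $s\in N_e$, as claimed.

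For the first assertion, let $N_e=\{s+2\}$ if program $e$ halts in exactly $s$ steps, and $N_e=\emptyset$ if it never halts. For the second, every $\Pi^0_3$ statement can be effectively put in the form ``every $N_e$ is finite'', which gives hardness. Being an index of an invariant measure in dimension at most two is a $\Pi^0_2$ condition, and Theorem~\ref{thm:two}(b) is $\Pi^0_3$ by Lemma~\ref{lem:closed}.
\end{proof}

\section{Almost-everywhere continuity: Dimension three}\label{sec:three}

We now associate to each nonempty tree $T\subseteq\N^{<\N}$ a random $3$-uniform hypergraph that has an a.e.\ continuous representation exactly when $T$ has an infinite path. In this hypergraph a pair of vertices traces out a branch of $\N^{<\N}$, and certain edges require a coincidence at every step of the branch. A sampler that knows a path through $T$ can foresee one of these steps, and can arrange its randomness so that this one coincidence is almost surely ruled out in finite time. Without a path, no such arrangement will be possible.

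Let $T^*$ be the tree of all $\sigma\in\N^{<\N}$ for which some $\tau\in T$ of the same length has $\tau(s)\le\sigma(s)$ for all $s$. It is computable from $T$. By K\"onig's lemma, it has an infinite path if and only if $T$ does. Fix a computable bijection $\#\colon\N^{<\N}\to\N$, and a computable list $h_0,h_1,\dots$ of the finitely supported elements of $\Omega$ in which each occurs infinitely often.

\begin{construction}
Regard $x\in\Omega$ as a list of answers to questions $(\tau,n)\in\N^{<\N}\times\N$, where the answer to $(\tau,n)$ has $n+2$ bits. The \emph{branch} of a pair $(x,x')$ starts at the empty string. From $\tau$ it moves to $\tau n$, for the least $n$ such that $x$ and $x'$ agree on $(\tau,n)$. If there is no such $n$, it stops. Let $\Pass(\sigma)$ be the clopen set of pairs whose branch reaches $\sigma$, and let $\Stp(\sigma)$ be the set of pairs whose branch stops there. Note that $\lambda(\Stp(\sigma))\ge\frac12\lambda(\Pass(\sigma))>0$.

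Let $y=(y^\tau)_{\tau\in\N^{<\N}}$ and $u=(u^s)_{s\in\N}$ range over families of elements of $\Omega$. For $s<|\sigma|$, put
\[
r_{\sigma,s}(y)=y^{\sigma\res s}+h_{\sigma(s)}.
\]
Let $E_\sigma$ be the clopen set of $(x,x',y,u)$ such that $(x,x')\in\Pass(\sigma)$ and, for every $s<|\sigma|$, the sequence $r_{\sigma,s}(y)$ begins with $0^s1$ followed by $u^s\res\#\sigma$. Put
\[
E=\bigcup_{\sigma\notin T^*}E_\sigma .
\]

Independently give each vertex $i$ a uniform $t_i\in[0,1]$, and each pair $\{i,j\}$ a uniform family $y_{ij}$. Call $i$ a \emph{marker} if $t_i<7/8$. Otherwise the binary expansion of $t_i$ begins with $111$, and the next two bits assign $i$ one of four sorts $\mathsf A,\mathsf B,\mathsf C,\mathsf D$. The remaining bits are read as a list of answers $x_i$ in sorts $\mathsf A$ and $\mathsf B$, and as a family $u_i$ in sort $\mathsf C$. In sort $\mathsf D$, let $m_i$ be the position of the first $1$ among them. The edges are the triples $\{i,j,k\}$ of the following four kinds.
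\begin{enumerate}
\item[(E1)] All three vertices are markers.
\item[(E2)] Only $j$ and $k$ are markers, and $t_j,t_k<t_i/2$.
\item[(E3)] The sorts of $i,j,k$ are $\mathsf A,\mathsf B,\mathsf D$, and bit $m_k$ of $y_{ij}$ is $1$.
\item[(E4)] The sorts of $i,j,k$ are $\mathsf A,\mathsf B,\mathsf C$, and $(x_i,x_j,y_{ij},u_k)\in E$.
\end{enumerate}
Let $\mu_T$ be the law of this hypergraph.
\end{construction}

The construction is a dissociated representation, so $\mu_T$ is extreme. For nonempty $\sigma$, the condition at $s=0$ gives $\lambda(E_\sigma)\le2^{-\#\sigma}$. Hence an $L^1$-name for this representation is uniformly computable from $T$. The edges of the first three kinds serve only to make the data used in (E4) recoverable from the hypergraph.

\begin{lemma}\label{lem:path}
If $g$ is an infinite path through $T$, then $T$ and $g$ together compute an exact name for a representation of $\mu_T$.
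\end{lemma}

\begin{proof}
We change only the way in which $y=y_{ij}$ is generated when $i$ has sort $\mathsf A$ and $j$ has sort $\mathsf B$. Call $\tau n$ an \emph{exit} for $(x_i,x_j)$ if
\[
(x_i,x_j)\in\Pass(\tau n),\qquad \tau(s)\ge g(s)\text{ for all }s<|\tau|,\qquad n<g(|\tau|).
\]
There is at most one exit. Split $\xi_{ij}$ into independent uniform elements $R$ and $(z^\tau)_\tau$ of $\Omega$, and put
\[
y^\tau=\begin{cases}R+h_n&\text{if $\tau n$ is the exit,}\\ z^\tau&\text{if no child of $\tau$ is the exit.}\end{cases}
\]
For each $\tau$, the case is decided by finitely many clopen tests. For every fixed $(x_i,x_j)$ the family $y$ is uniform, since $R$ is used at most once. So the hypergraph still has law $\mu_T$. The sorts, and the conditions (E1)--(E3), can almost surely be decided in finite time.

Consider (E4), with $u=u_k$. Almost surely $R=0^m1v$ for some $m$ and some $v\ne u^m$. Compute $m$, and an $N$ with $v\res N\ne u^m\res N$. Suppose that $(x_i,x_j,y,u)\in E_\sigma$ with $\sigma\notin T^*$. Since $g\res|\sigma|\in T$, there is a least $s<|\sigma|$ with $\sigma(s)<g(s)$. Then $\sigma\res(s+1)$ is the exit, and so $r_{\sigma,s}(y)=R$. The definition of $E_\sigma$ now forces $s=m$ and $\#\sigma<N$. Thus membership in $E$ is decided by testing the finitely many clopen sets $E_\sigma$ with $\sigma\notin T^*$ and $\#\sigma<N$.
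\end{proof}

For the converse we need to know that a rectangle which meets $\Stp(\sigma)$ cannot avoid the late children of $\sigma$.

\begin{lemma}\label{lem:children}
Let $\alpha,\beta\colon\Omega\to[0,1]$ be measurable. If $\alpha(x)\beta(x')$ has positive integral over $\Stp(\sigma)$, then it has positive integral over $\Stp(\sigma n)$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Let $\pi_\tau$ be $\lambda$ conditioned on $\Stp(\tau)$. Under $\pi_\tau$, the pairs of answers to different questions are independent. Each pair is uniform, uniform conditioned on agreement, or uniform conditioned on disagreement. In particular, both marginals of $\pi_\tau$ are $\lambda$.

The factors of $\pi_{\sigma n}$ and $\pi_\sigma$ differ only at the questions $(\sigma,m)$ with $m\ge n$ and at the questions $(\sigma n,m)$. Hence
\[
\int\alpha(x)\beta(x')\,d\pi_{\sigma n}\longrightarrow\int\alpha(x)\beta(x')\,d\pi_\sigma
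\]
when $\alpha$ and $\beta$ depend on finitely many answers. Because all the marginals are $\lambda$, approximation in $L^1(\lambda)$ extends this to all $\alpha$ and $\beta$.
\end{proof}

We next recover the data of the construction inside an arbitrary a.e.\ continuous representation. In a dissociated representation, the edge indicator $f_3$ of $(i,j,k)$ has seven arguments. We write $a,b,c,e$ for $\xi_i,\xi_j,\xi_k,\xi_{ij}$.

\begin{lemma}\label{lem:decode}
Let $f$ be a dissociated a.e.\ continuous representation of $\mu_T$. There are disjoint sets $A,B,C\subseteq\Omega$ of positive measure, and measurable maps $x$ on $A\cup B$, $u$ on $C$, and $y$ on $\Omega^3$, with the following properties.
\begin{enumerate}
\item[(a)] Under normalized $\lambda$, the map $x$ is uniformly distributed on each of $A$ and $B$, and $u$ is uniformly distributed on $C$.
\item[(b)] Almost everywhere on the set where $a\in A$, $b\in B$, and $c\in C$,
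\[
f_3=\one_E\bigl(x(a),x(b),y(a,b,e),u(c)\bigr).
\]
\item[(c)] For almost every $(a,b)\in A\times B$, the map $y(a,b,\cdot)$ preserves $\lambda$.
\item[(d)] For every clopen $I$ and Borel $H$, the function
\[
\psi_H(a,b)=\lambda\{e\in I: y(a,b,e)\in H\}
\]
has a continuous restriction to a conull subset of $A\times B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the construction, the limiting proportion of pairs that form an edge with $i$ is at least $49/64$ if $i$ is a marker, and at most $1/4+1/64$ otherwise. For a non-marker $i$, the limiting proportion of pairs that consist of markers and form an edge with $i$ is $t_i^2/4$. For $i,j$ of sorts $\mathsf A,\mathsf B$, bit $m$ of $y_{ij}$ is the common edge indicator of the triples $\{i,j,k\}$ in which $k$ has sort $\mathsf D$ and $m_k=m$. Thus the set of markers, the $t_i$ of non-markers, and these $y_{ij}$ are almost surely Borel functions of the hypergraph. Apply the same functions to the hypergraph generated by $f$. The decoded data have the same joint law with the hypergraph as in the construction.

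In the first limiting proportion, the terms for disjoint pairs are conditionally i.i.d.\ given $\xi_i$. So the limit, and with it the property of being a marker, is almost surely a function of $\xi_i$. The same argument then applies to the second proportion. This defines the sets $A,B,C$ of seeds of sorts $\mathsf A,\mathsf B,\mathsf C$ and the maps $x$ and $u$, and gives (a). Given $(\xi_i,\xi_j,\xi_{ij})$, the pairs consisting of $\xi_k$ and the edge indicator of $\{i,j,k\}$ are i.i.d.\ in $k$. So each common value defining a bit of $y_{ij}$ is almost surely a function of $(\xi_i,\xi_j,\xi_{ij})$. This defines $y$ on $A\times B\times\Omega$, and gives (b).

Fix $m$. By Fubini's theorem we can fix the four arguments of $f_3$ other than $a,b,e$, with $c$ a seed of sort $\mathsf D$ that selects bit $m$, so that the resulting function on $\Omega^3$ is a.e.\ continuous and agrees a.e.\ on $A\times B\times\Omega$ with bit $m$ of $y$. Using these sections as its bits, we may take $y$ to be defined and a.e.\ continuous on all of $\Omega^3$.

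For (c), fix a clopen set $H$. Put $\Delta(a,b)=\lambda\{e:y(a,b,e)\in H\}-\lambda(H)$ on $A\times B$, and $\Delta=0$ elsewhere. The integral
\[
\int\Delta(a,b)\Delta(a,b')\Delta(a',b)\Delta(a',b')\,da\,da'\,db\,db'
\]
equals the expectation of $\prod_{i\in\{0,1\},\,j\in\{2,3\}}(\one_H(y_{ij})-\lambda(H))$ on the event that $0,1$ have sort $\mathsf A$ and $2,3$ have sort $\mathsf B$. This expectation is $0$ in the construction. The integral is also the sum of the fourth powers of the singular values of the kernel $\Delta$, so $\Delta=0$ a.e. As there are countably many clopen sets, (c) follows.

For (d), suppose first that $H$ is clopen. As in Lemma~\ref{lem:exact}, there are disjoint open sets $V^0,V^1\subseteq\Omega^3$ with conull union such that $\one_H(y)=v$ a.e.\ on $V^v$. The two functions $\lambda\{e\in I:(a,b,e)\in V^v\}$ are lower semicontinuous, and their sum is $\lambda(I)$ on a conull set. Both are therefore continuous on that set, and the one with $v=1$ equals $\psi_H$ a.e. For general $H$, part (c) gives $|\psi_H-\psi_{H'}|\le\lambda(H\mathbin{\triangle}H')$ a.e.\ on $A\times B$. Approximating $H$ by clopen sets $H'$ exhibits $\psi_H$, on a conull subset of $A\times B$, as a uniform limit of continuous functions.
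\end{proof}

\begin{lemma}\label{lem:converse}
If $\mu_T$ has an a.e.\ continuous representation, then $T$ has an infinite path.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:exact} and~\ref{lem:diss} we may take the representation $f$ to be dissociated, and apply Lemma~\ref{lem:decode}. Put
\[
S_\sigma=\{(a,b)\in A\times B:(x(a),x(b))\in\Stp(\sigma)\}.
\]
The empty string lies in $T^*$, so $f_3=0$ a.e.\ on the set where $(a,b)\in S_\emptyset$ and $c\in C$. This set has positive measure. Since $f$ has an exact name, some product of cylinders on which $f_3=0$ a.e.\ meets it in positive measure. We thus obtain sets $A_0\subseteq A$, $B_0\subseteq B$, $C_0\subseteq C$ of positive measure and a cylinder $I$ such that $\lambda((A_0\times B_0)\cap S_\emptyset)>0$ and
\begin{equation}\label{eq:box}
\bigl(x(a),x(b),y(a,b,e),u(c)\bigr)\notin E
\quad\text{for a.e.\ }(a,b,c,e)\in A_0\times B_0\times C_0\times I .
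\end{equation}
We use this $I$ in the definition of $\psi_H$.

Let $\rho_\ell$ be the image of the restriction of $\lambda$ to $C_0$ under $c\mapsto(u^s(c))_{s<\ell}$. It is absolutely continuous. Let $G_\ell\subseteq\Omega^\ell$ be the set of points of its support at which a fixed Borel version of its density is positive. Since $\rho_\ell$ is a marginal of $\rho_{\ell+1}$,
\begin{equation}\label{eq:section}
\lambda\{w:(v,w)\in G_{\ell+1}\}>0\quad\text{for a.e.\ }v\in G_\ell .
\end{equation}
For $\sigma$ of length $\ell$, let $H_\sigma$ be the Borel set of families $y$ for which there is a $v\in G_\ell$ with $r_{\sigma,s}(y)=0^s1v_s$ for all $s<\ell$. Call $\sigma$ \emph{live} if $\psi_{H_\sigma}>0$ on a subset of $(A_0\times B_0)\cap S_\sigma$ of positive measure. The empty string is live, because $H_\emptyset$ is the whole space. We show that every live string belongs to $T^*$ and has a live child. Then $T^*$, and hence $T$, has an infinite path.

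Let $\sigma$ be live, of length $\ell$. The triples $(a,b,e)\in A_0\times B_0\times I$ with $(a,b)\in S_\sigma$ and $y(a,b,e)\in H_\sigma$ form a set of positive measure. For each of them, the corresponding $v$ lies in the support of $\rho_\ell$. So the set of $c\in C_0$ with $u^s(c)\res\#\sigma=v_s\res\#\sigma$ for all $s<\ell$ has positive measure. For every such $c$, the point displayed in \eqref{eq:box} belongs to $E_\sigma$. By Fubini's theorem and \eqref{eq:box}, we must have $\sigma\in T^*$.

To find a live child, we first check that
\begin{equation}\label{eq:cover}
\lambda\Bigl(H_\sigma\setminus\bigcup_nH_{\sigma n}\Bigr)=0 .
\end{equation}
Membership in $H_\sigma$ depends only on the coordinates $y^{\sigma\res s}$ with $s<\ell$. Fix these so that $y\in H_\sigma$ and the corresponding $v$ satisfies \eqref{eq:section}, which excludes only a null part of $H_\sigma$. Then $y\in H_{\sigma n}$ if and only if
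\[
y^\sigma\in h_n+\{0^\ell1w:(v,w)\in G_{\ell+1}\}.
\]
The union of all translates of a set of positive measure by finitely supported sequences is conull, by Kolmogorov's zero--one law. This proves \eqref{eq:cover}.

By \eqref{eq:cover} and Lemma~\ref{lem:decode}(c), we have $\psi_{H_\sigma}\le\sum_n\psi_{H_{\sigma n}}$ a.e.\ on $A\times B$. So there is an $n_0$ such that, for $H=H_{\sigma n_0}$, the function $\psi_H$ is positive on a subset of $(A_0\times B_0)\cap S_\sigma$ of positive measure. By Lemma~\ref{lem:decode}(d), the set where $\psi_H>0$ in $A\times B$ is, up to a null set, a countable union of rectangles. Hence there is a rectangle $A_1\times B_1\subseteq A_0\times B_0$ on which $\psi_H>0$ a.e., and which meets $S_\sigma$ in positive measure.

Apply Lemma~\ref{lem:children} to the densities of the images under $x$ of the restrictions of $\lambda$ to $A_1$ and to $B_1$. It shows that $A_1\times B_1$ meets $S_{\sigma n}$ in positive measure for all large $n$. Choose such an $n$ with $h_n=h_{n_0}$. The set $H_{\sigma n}$ depends on $n$ only through $h_n$, so $H_{\sigma n}=H$. Therefore $\sigma n$ is live.
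\end{proof}

We can now determine the complexity of exact representations from dimension three onward. We use three classical facts, for which see \cite{Sac}. Having an infinite path is a $\Sigma^1_1$-complete property of a uniformly computable sequence of nonempty trees $(T_e)$, for a suitable such sequence. Every nonempty $\Pi^0_1$ subset of $\N^\N$ has an $\cO$-computable member. Finally, the assertion that an arithmetical condition has a hyperarithmetic solution is $\Pi^1_1$.

\begin{theorem}\label{thm:three}
\leavevmode
\begin{enumerate}
\item[(a)] The indices of invariant measures that have an a.e.\ continuous representation form a $\Sigma^1_1$-complete set. This remains true for measures on $3$-uniform hypergraphs.
\item[(b)] There is an extreme invariant measure on $3$-uniform hypergraphs that has a representation with a computable $L^1$-name, and has an a.e.\ continuous representation, but has no representation with a hyperarithmetic exact name.
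\item[(c)] If a computable invariant measure, of any dimension, has an a.e.\ continuous representation, then $\cO$ computes an exact name for one. Any oracle $Z$ that does this for all computable measures on $3$-uniform hypergraphs satisfies $\cO\le_{\mathrm T}Z'''$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:path} and~\ref{lem:converse}, the measure $\mu_{T_e}$ has an a.e.\ continuous representation if and only if $T_e$ has an infinite path. An index of $\mu_{T_e}$ is computable from $e$. This gives the hardness in (a), and membership in $\Sigma^1_1$ follows from Lemma~\ref{lem:exact}.

By Lemma~\ref{lem:exact}, the set of $e$ for which $\mu_{T_e}$ has a representation with a hyperarithmetic exact name is $\Pi^1_1$. It is therefore a proper subset of the $\Sigma^1_1$-complete set of $e$ for which $T_e$ has an infinite path. Any $e$ in the difference proves (b).

The first assertion of (c) holds because the exact names form a nonempty $\Pi^0_1$ subset of $\N^\N$. For the second, $T_e$ has an infinite path if and only if some program with oracle $Z$ is total and computes an exact name for a representation of $\mu_{T_e}$. This condition is $\Sigma^0_3(Z)$, so $Z'''$ computes a $\Sigma^1_1$-complete set, and hence $\cO$.
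\end{proof}

The change between dimensions two and three is also visible without any reference to computation. By Lemma~\ref{lem:closed} and Theorem~\ref{thm:two}, the invariant measures on graphs that have an a.e.\ continuous representation form a Borel set. Since the map $T\mapsto\mu_T$ is continuous, the corresponding set for $3$-uniform hypergraphs is complete analytic.

\end{document}
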